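\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BF}{\mathbb{F}}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\df}{def}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prn}[thm]{Proposition}
\newtheorem*{claim*}{Claim}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{{\Large \bf Lower bounds for the nilpotency class of
Engel Lie algebras, Engel groups, and finite groups of prime exponent}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n \ge 2$ be an integer, and $p$ a prime.
Adian and Repin showed that the nilpotency class of an $n$-Engel
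Lie algebra can be exponential in $n$, and that the class of a finite
two-generator group of exponent $p$ can be exponential in $p$.
We prove that, up to polynomial factors, the base of these exponentials
can be taken to be $\sqrt{2}$ for two generators and $e^{1/e}$ for three.
We also construct torsion-free two-generator $n$-Engel groups of class
at least $2^{n/3}$, again up to a polynomial factor.
In all these examples the derived length grows at least linearly.
The true order of growth of the class is not determined here.
\end{abstract}

\section{Introduction.}
\label{sec:intro}

A Lie algebra is called $n$-Engel if $(\ad a)^{n}b=0$ for all of its
elements $a,\,b$. A group is called $n$-Engel if it satisfies the law
$[y,x,\dots,x]=1$, where the commutator is left-normed and $x$ occurs
$n$ times. Zelmanov \cite{z} proved that every $n$-Engel Lie algebra of
characteristic zero is nilpotent. Kostrikin (see \cite{k}) proved that,
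for each prime $p$, there is a largest finite $d$-generator group
$R(d,p)$ of exponent $p$.

It is an old problem to find how fast the nilpotency class in these two
theorems grows with $n$ and with $p$. The upper bounds that have been
extracted from the proofs grow far faster than any exponential function;
see \cite{t} and the survey \cite{vz}. In the other direction,
Adian and Repin obtained exponential lower bounds, first for Engel Lie
algebras \cite{ar1} and then for $R(2,p)$ \cite{ar2}.
These are the best lower bounds known to us. As we recall them, they are
$2^{n/15}$ and $2^{p/15}$ for large $n$ and $p$, so that their base is
$2^{1/15}=1.047\ldots$.

We do not solve the problem just stated: we prove no upper bound, and
we do not know whether the class is bounded by a single exponential.
What we prove is the following improvement of the lower bounds, with
bases $\sqrt{2}=1.414\ldots$ and $e^{1/e}=1.444\ldots$, together with
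an exponential bound for Engel groups.

\begin{thm*}
Over every field there are nilpotent $n$-Engel Lie algebras
with two generators and class at least $2^{n/2-O(\log n)}$, and
with three generators and class at least $e^{n/e-O(\log n)}$.
The same bounds, with $p$ in place of $n$, hold for the classes of
$R(2,p)$ and $R(3,p)$. There are torsion-free nilpotent $n$-Engel groups
with two generators and class at least $2^{n/3-O(\log n)}$.
\end{thm*}

The proof is a comparison of dimensions in a free object. This method
goes back to Golod and Shafarevich \cite{gs}, \cite{g}, and we claim no
novelty for it. The bases above come from two standard facts. First, the
values of a homogeneous Lie polynomial already span an ideal, so that
their consequences need not be counted separately. Second, the number of
factors in a Poincar\'e-Birkhoff-Witt monomial of degree $N$ can be
estimated in the same way as the number of cycles in a permutation of
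$N$ letters, by inserting a real parameter in the generating function.
The groups of exponent $p$ are obtained by reducing a group of
characteristic zero modulo $p$.

Here is the layout of the paper. In \S\ref{sec:review}, we fix notation,
state the precise result (Theorem~\ref{thm:main}), and explain the steps
of its proof. In \S\ref{sec:free}, we prove two estimates concerning free
Lie algebras (Propositions~\ref{prop:defect} and \ref{prop:sym}).
Engel Lie algebras and Engel groups are constructed in \S\ref{sec:engel}
(Propositions~\ref{prop:lie} and \ref{prop:group}), and groups of exponent
$p$ in \S\ref{sec:burnside} (Proposition~\ref{prop:burnside}).
The theorem is deduced from these propositions in \S\ref{sec:proof}.

\section{Free Lie algebras and the main theorem.}
\label{sec:review}

\subsection{Free Lie algebras.}
Fix $d \in \BZ_{\ge 2}$. All logarithms are natural.
Let $T=\BQ\langle x_{1},\dots,x_{d}\rangle$ be the free associative
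algebra, graded by $\deg x_{i}=1$, and let
$L=\bigoplus_{k \ge 1}L_{k} \subset T$ be the free Lie algebra on
$x_{1},\dots,x_{d}$. We refer to \cite{r} for the facts about $L$
used below.

Set $l_{k}:=\dim L_{k}$. The free Lie algebra on $d$ generators over any
other field has the same graded dimensions. Witt's formula
$\sum_{j \mid k} j\,l_{j}=d^{k}$ implies that $k\,l_{k} \le d^{k}$, and
hence that $k\,l_{k} \ge d^{k}-\sum_{1 \le j \le k/2}d^{j}$. Thus
\begin{equation} \label{eq:witt}
\frac{1-2\cdot 2^{-k/2}}{k} \le l_{k}\,d^{-k} \le \frac{1}{k}.
\end{equation}

For a graded vector space $X=\bigoplus_{k \ge 0}X_{k}$ with
finite-dimensional components and $N \in \BZ_{\ge 1}$, we set
\begin{equation*}
|X|_{N}:=\sum_{0 \le k \le N} d^{-k}\dim X_{k}.
\end{equation*}
This number does not increase when $X$ is replaced by a graded quotient,
and it satisfies
\begin{equation} \label{eq:mass}
|X \otimes X'|_{N} \le |X|_{N}\,|X'|_{N}, \qquad
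|L|_{N} \le 1+\log N, \qquad
\sum_{j \ge 0}|\Sym^{j}L|_{N}=N+1.
\end{equation}
The last equality holds because $\bigoplus_{j}\Sym^{j}L \cong T$ as
graded vector spaces, by the Poincar\'e-Birkhoff-Witt theorem.
We also set
\begin{equation*}
\sigma(n,N):=\sum_{j \ge n}|\Sym^{j}L|_{N}.
\end{equation*}

\begin{dfn}
Let $Q=\bigoplus_{k \ge 1}Q_{k}$ be a graded Lie algebra over a field,
generated by $d$ elements of degree $1$. The defect of $Q$ up to degree
$N$ is
\begin{equation*}
\df_{N}Q:=|L|_{N}-|Q|_{N}
 =\sum_{1 \le k \le N}(l_{k}-\dim Q_{k})\,d^{-k}.
\end{equation*}
Every term of this sum is nonnegative.
\end{dfn}

\subsection{The main theorem.}

\begin{thm} \label{thm:main}
There is an absolute constant $c>0$ with the following property. Set
\begin{equation*}
f_{2}(n):=c\,\frac{2^{n/2}}{n^{3/2}}, \qquad
f_{3}(n):=c\,\frac{e^{n/e}}{n^{1/e}}, \qquad
g(n):=c\,\frac{2^{n/3}}{n^{2/3}}.
\end{equation*}
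Let $n \ge 2$, let $p$ be a prime, and let $d \in \{2,3\}$.

\noindent
{\rm (1)} Over every field, there is a nilpotent $d$-generator $n$-Engel
Lie algebra of class at least $f_{d}(n)$ and derived length at least
$\log f_{d}(n)$.

\noindent
{\rm (2)} There is a torsion-free nilpotent two-generator $n$-Engel group
of class at least $g(n)$ and derived length at least $\log g(n)$.

\noindent
{\rm (3)} There is a finite $d$-generator group of exponent $p$ with
class at least $f_{d}(p)$, derived length at least $\log f_{d}(p)$, and
order at least $p^{D}$, where $D=\frac{1}{4}\,d^{f_{d}(p)}$.
\end{thm}

The proof has three steps. We first show that a Lie algebra of small
defect up to degree $N$ has class greater than $N/2$ and derived length
at least $\log N-3$ (Proposition~\ref{prop:defect}). We then show that
$\sigma(n,N)$ stays small until $N$ is exponential in $n$
(Proposition~\ref{prop:sym}). Finally, in each of the three cases,
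we construct an example whose defect is bounded in terms of $\sigma$
(Propositions~\ref{prop:lie}, \ref{prop:group}, and \ref{prop:burnside}).

\section{Two estimates for free Lie algebras.}
\label{sec:free}

\subsection{Lie algebras of small defect.}
The aim of this subsection is the next proposition.

\begin{prn} \label{prop:defect}
Let $N \ge 16$ be even, and let $Q$ be a graded Lie algebra over a field,
generated by $d$ elements of degree $1$. Assume that $\df_{N}Q \le 1/4$.
Then
\begin{equation} \label{eq:top}
\sum_{N/2<k \le N}\dim Q_{k} > \frac{1}{4}\,d^{N/2},
\end{equation}
and the derived length of $Q$ is at least $\log N-3$.
\end{prn}

The bound on the derived length rests on the following lemma.

\begin{lem} \label{lem:solv}
Let $Q$ be a graded Lie algebra over a field, generated by $d$ elements
of degree $1$. If $Q$ is solvable of derived length $s$, then
$|Q|_{N} \le s$ for every $N$.
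\end{lem}

\begin{proof}
Let $F$ be the free Lie algebra on $d$ generators over the given field,
and let $F=F^{(0)} \supset F^{(1)} \supset \cdots$ be its derived series.
Since $Q$ is a graded quotient of $F/F^{(s)}$, it is enough to prove that
$|F^{(i)}/F^{(i+1)}|_{N} \le 1$ for each $i$.

Let $y(t)$ be the Hilbert series of $F^{(i)}/F^{(i+1)}$, and let
$h(t)=\sum_{k}h_{k}t^{k}$ be that of the enveloping algebra of
$F/F^{(i)}$. By the Shirshov-Witt theorem, $F^{(i)}$ is free on
homogeneous generators, so that its enveloping algebra has Hilbert series
$1/(1-y(t))$. The Poincar\'e-Birkhoff-Witt theorem now gives
$1/(1-dt)=h(t)/(1-y(t))$, that is,
\begin{equation*}
y(t)=1-(1-dt)\,h(t).
\end{equation*}
Therefore,
\begin{equation*}
|F^{(i)}/F^{(i+1)}|_{N}
 =\sum_{1 \le k \le N}(d\,h_{k-1}-h_{k})\,d^{-k}
 =1-h_{N}\,d^{-N} \le 1. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:defect}]
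The sum $\sum_{N/2<k \le N}1/k$ increases with the even integer $N$,
and equals $7/12$ for $N=4$. Also, $2\cdot 2^{-k/2}<1/8$ for $k>8$.
Hence \eqref{eq:witt} gives
\begin{equation*}
\sum_{N/2<k \le N} l_{k}\,d^{-k} \ge \frac{7}{12}\cdot\frac{7}{8}>\frac12.
\end{equation*}
Since $\df_{N}Q \le 1/4$, we get
$\sum_{N/2<k \le N}d^{-k}\dim Q_{k}>1/4$, which implies \eqref{eq:top}.
Again by \eqref{eq:witt},
\begin{equation*}
|L|_{N} \ge \log N-2\sum_{k \ge 1}\frac{2^{-k/2}}{k}
 =\log N+2\log\bigl(1-2^{-1/2}\bigr) > \log N-\frac52.
\end{equation*}
Thus $|Q|_{N}>\log N-3$, and Lemma~\ref{lem:solv} applies.
\end{proof}

\subsection{Symmetric powers of $L$.}
We turn to the estimate for $\sigma(n,N)$.

\begin{prn} \label{prop:sym}
Let $n \ge 2$ and $N \ge 1$.

\noindent
{\rm (1)} If $d=2$, then $\sigma(n,N) \le 12\,n^{2}N^{2}\,2^{-n}$.

\noindent
{\rm (2)} If $d=3$, then $\sigma(n,N) \le 4000\,N^{e}\,e^{-n}$.
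\end{prn}

Both parts come from one inequality with a real parameter.

\begin{lem} \label{lem:u}
For every real number $u$ with $1 \le u<d$, we have
\begin{equation*}
\sigma(n,N) \le 3\,(1-u/d)^{-d}\,N^{u}\,u^{-n}.
\end{equation*}
\end{lem}

\begin{proof}
Choose a homogeneous basis of $L$. The monomials with $j$ factors from
this basis form a basis of $\Sym^{j}L$, and a monomial of degree at most
$N$ has no factor of degree greater than $N$. Hence, with
$z_{k}:=u\,d^{-k}<1$,
\begin{equation*}
u^{n}\sigma(n,N) \le \sum_{j \ge 0}u^{j}\,|\Sym^{j}L|_{N}
 \le \prod_{1 \le k \le N}(1-z_{k})^{-l_{k}}.
\end{equation*}
The factor with $k=1$ is $(1-u/d)^{-d}$. For $k \ge 2$ we have
$z_{k} \le 1/2$, and so $-\log(1-z_{k}) \le z_{k}+z_{k}^{2}$.
By \eqref{eq:witt},
\begin{equation*}
\sum_{2 \le k \le N}l_{k}z_{k} \le u\log N, \qquad
\sum_{k \ge 2}l_{k}z_{k}^{2}
 \le \sum_{k \ge 2}\frac{d^{\,2-k}}{k}
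 \le \frac12\sum_{k \ge 2}2^{2-k}=1.
\end{equation*}
So the product of the factors with $k \ge 2$ is at most
$e\,N^{u} \le 3N^{u}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sym}]
(1) Take $u=2(1-1/n)$ in Lemma~\ref{lem:u}. Then $(1-u/2)^{-2}=n^{2}$,
$N^{u} \le N^{2}$, and $u^{-n}=2^{-n}(1-1/n)^{-n} \le 4\cdot 2^{-n}$.

\noindent
(2) Take $u=e$, and note that $3\,(1-e/3)^{-3}<4000$.
\end{proof}

\section{Engel Lie algebras and Engel groups.}
\label{sec:engel}

\subsection{Two propositions and a lemma.}
In this section we prove the following two propositions.

\begin{prn} \label{prop:lie}
Let $K$ be a field, $n \ge 2$, and $N \ge 1$. There is a nilpotent graded
$n$-Engel Lie algebra $Q$ over $K$, generated by $d$ elements of degree
$1$, such that
\begin{equation*}
\df_{N}Q \le (1+\log N)\,\sigma(n,N).
\end{equation*}
\end{prn}

\begin{prn} \label{prop:group}
Let $n \ge 2$ and $N \ge 1$. There are a nilpotent graded quotient $Q$ of
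$L$ with
\begin{equation*}
\df_{N}Q \le (N+1)\,\sigma(n,N),
\end{equation*}
and a torsion-free nilpotent $d$-generator $n$-Engel group whose class and
derived length are at least those of $Q$.
\end{prn}

For a Lie polynomial $W$ in two variables over $\BQ$, let $E(W)$ denote
the linear span of the elements $W(a,b)$ with $a,\,b \in L$.
The next lemma is classical.

\begin{lem} \label{lem:ideal}
Assume that $W$ is homogeneous of degree $i$ in the first variable and of
degree $j$ in the second. Then $E(W)$ is a graded ideal of $L$, and
\begin{equation*}
|E(W)|_{N} \le |\Sym^{i}L|_{N}\,|\Sym^{j}L|_{N}.
\end{equation*}
\end{lem}

\begin{proof}
The complete polarization of $W$ defines a degree-preserving linear map
$\Sym^{i}L \otimes \Sym^{j}L \to L$ which sends $a^{i} \otimes b^{j}$ to
$W(a,b)$. These tensors span the source, so that the image is $E(W)$.
This proves that $E(W)$ is graded, and gives the inequality by
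\eqref{eq:mass}. Since the polarization is a multilinear Lie polynomial,
the map commutes with every derivation of $L$. In particular its image is
stable under $\ad L$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lie}.}
Let $W(a,b):=(\ad a)^{n}b$, and set
$Q':=L/\bigl(E(W)+\bigoplus_{k>N}L_{k}\bigr)$. This is an $n$-Engel Lie
algebra over $\BQ$. By Lemma~\ref{lem:ideal} and \eqref{eq:mass},
\begin{equation*}
\df_{N}Q'=|E(W)|_{N} \le (1+\log N)\,\sigma(n,N).
\end{equation*}
Let $\Lambda \subset Q'$ be the Lie subring generated by the images of
$x_{1},\dots,x_{d}$. It is graded and free of finite rank over $\BZ$, and
it spans $Q'$. In a $\BZ$-basis of $\Lambda$, the coordinates of $W(a,b)$
are polynomials with integer coefficients in the coordinates of $a$ and
$b$. They vanish at all rational points, and hence are the zero
polynomials. Therefore $Q:=\Lambda \otimes_{\BZ}K$ is $n$-Engel.
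It has the same graded dimensions as $Q'$, and so the same defect. \qed

\subsection{Proof of Proposition~\ref{prop:group}.}
By the Baker-Campbell-Hausdorff formula, the logarithm of the group
commutator $[e^{z},e^{a}]$ is a Lie series each of whose terms involves
both $z$ and $a$. By induction on $n$, it follows that
\begin{equation*}
\log\,[e^{b},\underbrace{e^{a},\dots,e^{a}}_{n}]
 =\sum_{i \ge n,\ j \ge 1}W_{ij}(a,b),
\end{equation*}
where $W_{ij}$ is a Lie polynomial over $\BQ$, homogeneous of degree $i$
in $a$ and of degree $j$ in $b$. Set
\begin{equation*}
E:=\sum_{i \ge n,\ j \ge 1}E(W_{ij}), \qquad
Q:=L\Big/\Bigl(E+\bigoplus_{k>N}L_{k}\Bigr).
\end{equation*}
By Lemma~\ref{lem:ideal} and \eqref{eq:mass},
\begin{equation*}
\df_{N}Q=|E|_{N}
 \le \sum_{i \ge n}|\Sym^{i}L|_{N}\ \sum_{j \ge 1}|\Sym^{j}L|_{N}
 \le (N+1)\,\sigma(n,N).
\end{equation*}

The Baker-Campbell-Hausdorff product makes $Q$ a torsion-free nilpotent
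group. This group is $n$-Engel, because every $W_{ij}$ vanishes
identically on $Q$. Let $G$ be the subgroup generated by the images of
$x_{1},\dots,x_{d}$. A group commutator of length $k$ in these generators,
with any arrangement of brackets, equals the corresponding Lie monomial
plus terms of degree greater than $k$. Each term of the lower central
series, and of the derived series, of the Lie algebra $Q$ is spanned by
Lie monomials whose group counterparts lie in the corresponding term for
$G$. So that term for $G$ is nontrivial whenever the term for $Q$ is
nonzero. \qed

\section{Groups of exponent $p$.}
\label{sec:burnside}

\subsection{The associated Lie algebra.}
Let $G$ be a finite $d$-generator group of exponent $p$, with lower
central series $\gamma_{k}(G)$. Then
$\gr G:=\bigoplus_{k \ge 1}\gamma_{k}(G)/\gamma_{k+1}(G)$ is a graded Lie
algebra over $\BF_{p}$, generated by $d$ elements of degree $1$.
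It has the same class and the same order as $G$, and its derived length
is at most that of $G$.

\begin{prn} \label{prop:burnside}
Let $p$ be a prime, and $N=2^{m}$ with $m \ge 1$. There is a finite
$d$-generator group $G$ of exponent $p$ such that
\begin{equation*}
\df_{N}(\gr G) \le 2m\,\sigma(p,N).
\end{equation*}
\end{prn}

We use the following theorem of Jennings \cite{j}
(see also \cite[Chapters 11 and 12]{ddms}). Let $G$ be a finite
$p$-group, and $\Delta$ the augmentation ideal of $\BF_{p}[G]$. Set
$D_{k}:=\prod_{ip^{j} \ge k}\gamma_{i}(G)^{p^{j}}$ and
$b_{k}:=\dim_{\BF_{p}}D_{k}/D_{k+1}$. Then
\begin{equation} \label{eq:jennings}
\sum_{k \ge 0}\dim(\Delta^{k}/\Delta^{k+1})\,t^{k}
 =\prod_{k \ge 1}\bigl(1+t^{k}+\cdots+t^{(p-1)k}\bigr)^{b_{k}}.
\end{equation}
If $G$ has exponent $p$, then $D_{k}=\gamma_{k}(G)$, so that
$b_{k}=\dim(\gr G)_{k}$.

\begin{lem} \label{lem:reduction}
Let $N \ge 1$. There is a finite $d$-generator group $G$ of exponent $p$
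such that $b_{1}=d$ and, for $1 \le N' \le N$,
\begin{equation} \label{eq:lower}
\dim \BF_{p}[G]/\Delta^{N'+1}
 \ge \bigl(1-\sigma(p,N)\bigr)\sum_{0 \le k \le N'}d^{k}.
\end{equation}
\end{lem}

\begin{proof}
Let $S \subset T$ be the span of the powers $y^{p}$ with $y \in L$.
It is the image of the symmetrization map $\Sym^{p}L \to T$. Hence it is
graded, and $[x_{i},S] \subset S$ for all $i$. It follows that the left
ideal $I:=TS$ is two-sided. For $k \le N$, we have
\begin{equation} \label{eq:I}
\dim I_{k} \le \sum_{j \le k}d^{k-j}\dim S_{j} \le d^{k}\,\sigma(p,N).
\end{equation}
For $1 \le N' \le N$, set
$A(N'):=T/\bigl(I+\bigoplus_{k>N'}T_{k}\bigr)$, and let $R(N')$ be its
subring generated by $1$ and the elements $\exp(x_{i})-1$.
A product of more than $N'$ of these elements is zero, and the lowest
term of $\exp(x_{i})-1$ is $x_{i}$. Therefore $R(N')$ is a finitely
generated subgroup of $A(N')$ which spans it over $\BQ$. Consequently,
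\begin{equation} \label{eq:rank}
\dim_{\BF_{p}}R(N')/pR(N')=\dim_{\BQ}A(N').
\end{equation}

The elements $\exp(x_{i})$ are units of $R(N)$; let $\Gamma$ be the group
that they generate. By the Baker-Campbell-Hausdorff formula, each
$g \in \Gamma$ is the image of $\exp(y)$ for some $y \in L$.
Since $(\exp(y)-1)^{p}$ is a multiple of $y^{p} \in I$, we have
$(g-1)^{p}=0$ in $R(N)$. Let $G$ be the image of $\Gamma$ in the finite
ring $R(N)/pR(N)$. There $g^{p}-1=(g-1)^{p}=0$, so that every element of
$G$ has order dividing $p$.

The natural map $\BF_{p}[G] \to R(N')/pR(N')$ is surjective and vanishes
on $\Delta^{N'+1}$. Thus \eqref{eq:lower} follows from \eqref{eq:I} and
\eqref{eq:rank}. Finally, $I_{0}=I_{1}=0$, so that $\dim A(1)=1+d$.
By \eqref{eq:jennings} this gives $1+b_{1} \ge 1+d$, and hence $b_{1}=d$.
In particular $G$ is nontrivial, and has exponent $p$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:burnside}.}
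Let $G$ be the group of Lemma~\ref{lem:reduction}.
Recall that $b_{k} \le l_{k}$ for all $k$.

\begin{claim*}
If $1 \le M \le N/2$, then
\begin{equation*}
\sum_{M<k \le 2M}(l_{k}-b_{k})\,d^{-k} \le 2\,\sigma(p,N).
\end{equation*}
\end{claim*}

\noindent
{\it Proof of Claim.}
Each coefficient of the right-hand side of \eqref{eq:jennings} is at most
the corresponding coefficient of
\begin{equation*}
H(t):=\prod_{k \le M}(1-t^{k})^{-l_{k}}\prod_{k>M}(1-t^{k})^{-b_{k}}.
\end{equation*}
Because $\prod_{k \ge 1}(1-t^{k})^{-l_{k}}=1/(1-dt)$, we have
\begin{equation*}
H(t) \equiv \frac{1}{1-dt}
 \biggl(1-\sum_{M<k \le 2M}(l_{k}-b_{k})\,t^{k}\biggr)
 \pmod{t^{2M+1}}.
\end{equation*}
Adding the coefficients in degrees at most $2M$, we find that
\begin{equation*}
\dim \BF_{p}[G]/\Delta^{2M+1}
 \le \sum_{0 \le k \le 2M}d^{k}
   -\sum_{M<k \le 2M}(l_{k}-b_{k})\,d^{2M-k}.
\end{equation*}
Comparing this with \eqref{eq:lower} for $N'=2M$, we get
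\begin{equation*}
\sum_{M<k \le 2M}(l_{k}-b_{k})\,d^{2M-k}
 \le \sigma(p,N)\sum_{0 \le k \le 2M}d^{k}
 \le 2\,d^{2M}\sigma(p,N),
\end{equation*}
which is the claim.

\vspace{3mm}

Now add the inequalities of the claim for $M=1,2,4,\dots,2^{m-1}$.
Since $b_{1}=l_{1}$, the sum of the left-hand sides is $\df_{N}(\gr G)$.
The sum of the right-hand sides is $2m\,\sigma(p,N)$. \qed

\section{Proof of Theorem~\ref{thm:main}.}
\label{sec:proof}

In part (3), write $n:=p$. Define a real number $B$ by
\begin{equation*}
B:=
\begin{cases}
2^{n/2}/(10\,n^{3/2}) & \text{in parts (1) and (3) with $d=2$}, \\[1mm]
e^{n/e}/(32000\,n)^{1/e} & \text{in parts (1) and (3) with $d=3$}, \\[1mm]
2^{n/3}/(5\,n^{2/3}) & \text{in part (2), where $d=2$}.
\end{cases}
\end{equation*}
Choose the absolute constant $c$ so small that, in each case, the relevant
function $f_{2}(n)$, $f_{3}(n)$, or $g(n)$ is at most $B/(2e^{3})$.

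If $B<16$, then this function is less than $1$. So a one-dimensional Lie
algebra, an infinite cyclic group, and a cyclic group of order $p$ satisfy
(1), (2), and (3), respectively.

Assume that $B \ge 16$, and let $N=2^{m}$ be the largest power of $2$ not
exceeding $B$. Then $N \ge 16$, $N>B/2$, and
$1+\log N \le 2m \le 2n$. In parts (1) and (3),
Proposition~\ref{prop:sym} gives
\begin{equation*}
2n\,\sigma(n,N) \le
\begin{cases}
24\,n^{3}B^{2}\,2^{-n}=24/100 & \text{if $d=2$}, \\[1mm]
8000\,n\,B^{e}\,e^{-n}=1/4 & \text{if $d=3$}.
\end{cases}
\end{equation*}
In part (2), it gives
\begin{equation*}
(N+1)\,\sigma(n,N) \le 24\,n^{2}B^{3}\,2^{-n}=24/125.
\end{equation*}
Hence the graded Lie algebra furnished by Proposition~\ref{prop:lie},
\ref{prop:group}, or \ref{prop:burnside} has defect at most $1/4$ up to
degree $N$. By Proposition~\ref{prop:defect}, its class exceeds
$N/2>B/4$, its dimension exceeds $\frac14\,d^{B/4}$, and its derived
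length is at least $\log N-3>\log\bigl(B/(2e^{3})\bigr)$.

This proves (1). In parts (2) and (3), the class and the derived length of
the group are at least those of the Lie algebra. In part (3), the order of
the group is $p^{\dim \gr G}$. So (2) and (3) follow as well. \qed

\end{document}
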